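# Output Probabilities of Shallow Geometric Quantum Circuits to $k$ Bits in $2^{O(k^{1-1/D})}\tilde O(n)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the cost of simulating a shallow quantum circuit depends on the precision. Given a constant-depth circuit $U$ on $n$ qubits that is geometrically local in a fixed dimension $D\ge2$, and a string $x$, the task is to estimate $|\langle x|U|0^n\rangle|^2$ to additive error $\varepsilon=2^{-k}$.

The best known algorithms take $2^{O(k)}n^{O(1)}$ or $2^{O(n^{1-1/D})}$ time. We give a deterministic algorithm that takes $2^{O(k^{1-1/D})}\tilde O(n)$ time. This is subpolynomial in $1/\varepsilon$, so for small $\varepsilon$ it beats running the circuit on a quantum computer, even with amplitude estimation. An exponent of $o(k^{1-1/D})$ would give a $2^{o(w)}$ time simulation of $w$-qubit grid circuits whose depth equals the side length of the grid.

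We also sample from the output distribution, up to total variation distance $\delta$, in $2^{O((h+\log(1/\delta))^{1-1/D})}\tilde O(n)$ time, where $h$ is its min-entropy. For peaked circuits this is $n^{1+o(1)}$ in every dimension.

Our approach expresses a probability as a weighted count of patterns on $O(k)$ lattice sites. These are counted by efficient inclusion-exclusion over sparse separators, which Nederlof and Szilágyi used for patterns in unit disk graphs.

## 1 Introduction

A basic question about quantum computation is which restrictions on a circuit make it easy to simulate classically. Two restrictions are especially natural: the circuit is *shallow* (it has constant depth), and it is *geometrically local* (the qubits lie in $\mathbb R^D$ and gates act on nearby qubits). Sampling from such circuits is believed to be hard in general [16]. Estimating the probability of a given outcome to additive error $\varepsilon$ has turned out to be easier.

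Bravyi, Gosset and Movassagh [2] gave a randomized $O(n/\varepsilon^2)$ time algorithm for $D=2$. For inverse polynomial $\varepsilon$, quasi-polynomial time was reached by Coble and Coudron [5] for $D=3$, and by Dontha et al. [8] for every fixed $D$. Bravyi, Gosset and Liu [1] improved this to $n^{O(\log\log n)}$. Recently, Coudron, Gullans, Nelson, Rajakumar and Tan [6] achieved $\mathrm{poly}(n,1/\varepsilon)$ time, even without geometric locality.

The algorithm of [1] also samples from the circuit if it is *peaked*, meaning that some outcome has probability $n^{-O(1)}$. This takes polynomial time for $D=2$ and $n^{O(\log\log n)}$ time for $D\geq3$. The algorithm of [6] does not give a sampler.

All of these bounds are at least polynomial in $1/\varepsilon$, and hence exponential in the number $k=\log(1/\varepsilon)$ of bits of precision. At the other extreme, tensor network contraction [12] computes the probability exactly in $2^{O(n^{1-1/D})}$ time. Thus geometry is known to give a subexponential bound when $k$ is close to $n$, but not when $k$ is much smaller. This leaves open the true cost of precision. It also leaves room for a polynomial quantum advantage: amplitude estimation [3] needs only $O(1/\varepsilon)$ runs of the circuit, while the degree of the polynomial in [6] grows with the depth.

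A gap of the same shape has been closed in parameterized counting. Building on [13], Nederlof and Szilágyi [14] count many kinds of $k$-vertex patterns in unit disk graphs of bounded ply in $2^{\tilde O(\sqrt k)}n^{O(1)}$ time. We show that their method also closes the gap for circuits, with the number of bits of precision in the role of the pattern size.

**Our Results.** We use the following model. The $n$ qubits are placed at points of $\mathbb R^D$, where $D\ge2$ is fixed. The placement has *ply* $p$ if each cell $a+[0,1)^D$ with $a\in\mathbb Z^D$ contains at most $p$ qubits. A circuit $U$ of depth $d\geq1$ consists of $d$ layers of one- and two-qubit gates. Gates within a layer are disjoint, and the two qubits of a gate are at $\ell_\infty$-distance at most $1$. Nearest-neighbour circuits on a grid have $p=1$. We write
$$|\psi\rangle=U|0^n\rangle,\qquad P(x)=|\langle x|\psi\rangle|^2 .$$
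Constants in $O(\cdot)$ depend only on $D$, and $\tilde O(n)$ means $n\log^{O(1)}n$.

**Theorem 1.** *There is a deterministic algorithm that, given a circuit $U$ of depth $d$ and ply $p$, single-qubit operators $0\preceq O_j\preceq I$ and an integer $k\ge1$, computes $\langle\psi|O_1\otimes\dots\otimes O_n|\psi\rangle$ to additive error $2^{-k}$ in time*
$$2^{O(p\,d^D\,k^{1-1/D})}\,\tilde O(n).$$

Taking each $O_j$ to be a projector or the identity gives all output probabilities and all marginals. For constant $p$ and $d$, the running time is $\varepsilon^{-o(1)}\tilde O(n)$. It is $n^{1+o(1)}$ for inverse polynomial error, and it stays polynomial down to $\varepsilon=2^{-(\log n)^{D/(D-1)}}$. At $k=n$ it matches tensor network contraction. To our knowledge, no earlier algorithm is polynomial in $n$ and subpolynomial in $1/\varepsilon$, even for $D=2$.

**Corollary 1.** *Let $p$ and $d$ be constant.*

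*(a) An output probability or marginal $a>0$ can be computed to relative error $\delta\le1/2$ in $2^{O(\log^{1-1/D}(1/(a\delta)))}\tilde O(n)$ time.*

*(b) For arbitrary single-qubit operators with $\|O_j\|\le1$, the value $|\langle\psi|O_1\otimes\dots\otimes O_n|\psi\rangle|$ can be computed to additive error $2^{-k}$ in $2^{O(k^{1-1/D})}\tilde O(n)$ time.*

For sampling, the relevant parameter is the *min-entropy* $h=\min_x\log(1/P(x))$, which is always at most $n$.

**Theorem 2.** *There is a randomized algorithm that, given a circuit $U$ of depth $d$ and ply $p$ and a number $\delta\in(0,1/2]$, samples from a distribution within total variation distance $\delta$ of $P$ in time*
$$2^{O(p\,d^D\,(h+\log(1/\delta))^{1-1/D})}\,\tilde O(n).$$
*The algorithm does not need to be given $h$.*

For peaked shallow circuits and inverse polynomial $\delta$, this improves both bounds of [1] to $n^{1+o(1)}$. The time remains polynomial up to $h=(\log n)^{D/(D-1)}$, where every outcome has superpolynomially small probability.

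Improving the exponent in Theorem 1 would have strong consequences for circuits that are not shallow.

**Theorem 3.** *Suppose that output probabilities of depth-$3$ circuits on the $D$-dimensional grid can be computed to additive error $2^{-k}$ in $2^{o(k^{1-1/D})}n^{O(1)}$ time. Then output probabilities of depth-$L$ circuits on the grid $[L]^{D-1}$, which has $w=L^{D-1}$ qubits, can be computed to additive error $2^{-wL}$ in $2^{o(w)}$ time.*

For $D=3$ these are circuits of depth $\sqrt w$ on a $\sqrt w\times\sqrt w$ array, for which we know of no $2^{o(w)}$ time algorithm. We state this barrier as a reduction rather than under the Exponential Time Hypothesis, since a refutation of that hypothesis has been announced (see [11]).

### 1.1 Our techniques

The central idea comes from [13, 14]. A pattern with $K$ vertices is sparse on at least one of many disjoint parallel separators. Inclusion-exclusion over the set of sparse separators counts each pattern exactly once, and the exponentially long alternating sum can be evaluated as a matrix product. Zbarsky [17] used sparse cuts in a similar way to count self-avoiding walks.

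We prove a weighted $D$-dimensional version of this method (Theorem 4). To avoid a logarithmic loss in the exponent, a box of side $L$ is given its own sparsity threshold $O(K/L)$. A similar balance between the number of crossings and the number of their positions appears in [10]. As in [14], the first step is a Turing kernel. Ours rests on the locality of connected clusters, as in the finite lattice method [7] and the algorithm of Patel and Regts [15].

To apply this to circuits, we write the desired value as $F(1)$ for a polynomial $F$ whose $j$-th coefficient counts patterns of size $j$. Such polynomials were used in [2] for observables close to the identity. We truncate $F$ itself rather than its logarithm, so we need no information about its zeros. The truncation is justified by an observation from [1, 5]: if an outcome is not too unlikely, then few qubits deviate from it on average. We combine this with Janson's use of Hölder's inequality [9]. The sampler uses the reduction to approximate marginals of Bremner, Montanaro and Shepherd [4], and Theorem 3 uses postselected teleportation as in [16].

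The algorithms of [1, 5] also cut the lattice along slices and apply inclusion-exclusion, and [1] evaluates the resulting sum by matrix products. Their slices are chosen to be very likely all zero. Ours are allowed to carry $O(K/L)$ excitations, which we enumerate. This lets us keep cutting until the boxes have constant size, and is the source of the subexponential bound.

**Organization.** Section 2 introduces pattern models and the facts we need about light cones. Section 3 gives the Turing kernel, and Section 4 the counting algorithm. Sections 5, 6 and 7 prove Theorems 1, 2 and 3. Section 8 lists some remaining questions.

## 2 Preliminaries

**Notation.** Logarithms are to base $2$, and distances are in the $\ell_\infty$ norm. We write $[t]=\{1,\dots,t\}$. For a statement $A$, the value $[A]$ is $1$ if $A$ holds and $0$ otherwise.

For a site $v\in\mathbb Z^D$, let $N[v]$ be the set of sites at distance at most $1$ from $v$, and let $N[S]=\bigcup_{v\in S}N[v]$. Two sets are *far* if their distance is at least $3$. Put $\chi=3^D$. The $\chi$ residue classes of $\mathbb Z^D$ modulo $3$ are called *colours*. Distinct sites $u,v$ of the same colour satisfy $N[u]\cap N[v]=\emptyset$.

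As in [6], we count arithmetic operations on complex numbers at unit cost. The remark at the end of Section 6 deals with finite precision.

**Pattern models.** The following definition describes what we count.

**Definition 1.** A *pattern model* over a commutative ring $R$ consists of

- a finite set $\Lambda\subseteq\mathbb Z^D$,
- an alphabet $\Sigma$ of size $q\ge2$ with a distinguished symbol $0$, and
- functions $f_v:\Sigma^{N[v]}\to R$ for $v\in\mathbb Z^D$ that take the value $1$ on the all-zero argument. Those with $v\in N[\Lambda]$ are given as tables.

A *pattern* is a map $\sigma:\mathbb Z^D\to\Sigma$ whose support $\operatorname{supp}\sigma=\{v:\sigma(v)\neq0\}$ lies in $\Lambda$. For $S\subseteq\Lambda$ we define
$$Z_S(z)=\sum_{\operatorname{supp}\sigma\subseteq S}z^{|\operatorname{supp}\sigma|}\prod_vf_v(\sigma|_{N[v]}).$$

Each $Z_S$ has constant term $1$. If $S$ and $S'$ are far, then no set $N[v]$ meets both, so
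$$Z_{S\cup S'}=Z_S\,Z_{S'}.\tag{1}$$

**Theorem 4.** *Given a pattern model and an integer $K\ge1$, one can compute $Z_\Lambda$ modulo $z^{K+1}$ in $q^{O(K^{1-1/D})}\tilde O(|\Lambda|)$ time, counting additions, subtractions and multiplications in $R$ at unit cost.*

**Light cones.** We assign the qubit at position $\xi$ to the *block* $\lfloor\xi/d\rfloor\in\mathbb Z^D$. A block contains at most
$$m=p\,d^D$$
qubits. In the context of a circuit, $\Lambda$ denotes the set of nonempty blocks, so $|\Lambda|\le n$.

Let $A$ be an operator on block $v$. Conjugation by one layer extends its support by distance at most $1$. Hence $U^\dagger AU$ acts only on the blocks in $N[v]$, and its matrix can be computed in $2^{O(m)}$ time.

For blocks of one colour, these conjugated operators have disjoint supports. The input is a product state, so their expectations multiply. Therefore, if each block of $|\psi\rangle$ is measured in some basis, *the outcomes on blocks of the same colour are mutually independent*.

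**Lemma 1.** *Let $Y_v\in[0,1]$, $v\in\Lambda$, be random variables that are mutually independent within each colour. Let $\mu=\sum_v\mathbb EY_v$. Then for every $c\ge0$,*
$$\mathbb E\prod_v(1+cY_v)\le\exp\big((1+c)^\chi\mu/\chi\big).$$

*Proof.* By convexity, $(1+cy)^\chi\le1+(1+c)^\chi y$ for $y\in[0,1]$. Hölder's inequality over the colours $C$, followed by independence, gives
$$\mathbb E\prod_v(1+cY_v)\le\prod_C\Big(\prod_{v\in C\cap\Lambda}\mathbb E(1+cY_v)^\chi\Big)^{1/\chi}\le\prod_v\exp\big((1+c)^\chi\,\mathbb EY_v/\chi\big).\qquad\square$$

## 3 Turing kernel

We first reduce Theorem 4 to $2|\Lambda|$ instances, each contained in a cube of side $O(K)$. Intuitively, up to order $K$, adding a site multiplies $Z_S$ by a factor that depends only on nearby sites.

The series with constant term $1$ form an abelian group under multiplication. Products and inverses in this group can be computed modulo $z^{K+1}$ with $O(K^2)$ ring operations and no division.

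**Lemma 2.** *Let $\Lambda=\{v_1,\dots,v_r\}$, and let $W_i$ be the set of sites among $v_1,\dots,v_i$ at distance at most $2K$ from $v_i$. Then*
$$Z_\Lambda\equiv\prod_{i=1}^r\frac{Z_{W_i}}{Z_{W_i\setminus\{v_i\}}}\pmod{z^{K+1}}.$$

*Proof.* For $T\subseteq\Lambda$, define
$$\Phi(T)=\prod_{S\subseteq T}Z_S^{(-1)^{|T\setminus S|}}.$$
By Möbius inversion, $Z_S=\prod_{T\subseteq S}\Phi(T)$. We identify two kinds of trivial factors.

First, suppose that $T$ is the union of two nonempty far sets $T_1$ and $T_2$. By (1), we have $Z_S=Z_{S\cap T_1}Z_{S\cap T_2}$ for $S\subseteq T$. For $S_1\subseteq T_1$, the factor $Z_{S_1}$ occurs in $\Phi(T)$ with total exponent
$$\pm\sum_{S_2\subseteq T_2}(-1)^{|T_2\setminus S_2|}=0.$$
The same holds for subsets of $T_2$. Hence $\Phi(T)=1$.

Second, we show that $\Phi(T)\equiv1\pmod{z^{|T|}}$. Give each site $v$ its own variable $z_v$, replacing $z^{|\operatorname{supp}\sigma|}$ by $\prod_{v\in\operatorname{supp}\sigma}z_v$. Setting $z_v=0$ for some $v\in T$ turns $Z_S$ into $Z_{S\setminus\{v\}}$. The factors of $\Phi(T)$ then cancel in pairs, leaving $1$. So every nonconstant monomial of $\Phi(T)$ contains all $z_v$ with $v\in T$, and has degree at least $|T|$.

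Consequently, if $\Phi(T)\not\equiv1\pmod{z^{K+1}}$, then $|T|\le K$ and $T$ is connected by steps of length at most $2$. In particular, $T$ has diameter less than $2K$. If $v_i$ is the last site of such a set $T$, then $T\subseteq W_i$. Therefore
$$Z_\Lambda=\prod_{T\subseteq\Lambda}\Phi(T)\equiv\prod_{i=1}^r\ \prod_{v_i\in T\subseteq W_i}\Phi(T)=\prod_{i=1}^r\frac{Z_{W_i}}{Z_{W_i\setminus\{v_i\}}}.\qquad\square$$

## 4 Proof of Theorem 4: The counting algorithm

Put $\kappa=K^{1-1/D}$. Since $D\ge2$, factors polynomial in $K$ are $2^{O(\kappa)}$. By Lemma 2, it suffices to compute $Z_W$ modulo $z^{K+1}$ in $q^{O(\kappa)}$ time, for a set $W\subseteq\Lambda$ within distance $2K$ of some site $v_0$. We work in the ring $R[z]/(z^{K+1})$. Let $Q_0$ be the set of sites within distance $2K+1$ of $v_0$.

We need some definitions. A *labelling* of a set of sites is a map from that set to $\Sigma$ that is $0$ outside $W$. A *box* is a product $Q=\prod_i[a_i,b_i]\subseteq Q_0$ of nonempty integer intervals. Its longest side is $L(Q)=\max_i(b_i-a_i+1)$.

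For $i\in[D]$ and $a_i-1\le c\le b_i$, the set
$$\{x\in N[Q]:x_i\in\{c,c+1\}\}$$
is a *wall* of $Q$. The $2D$ walls with $c\in\{a_i-1,b_i\}$ are the *faces* of $Q$. Their union is denoted by $\partial Q$, and it contains $N[Q]\setminus Q$.

A labelling of a wall of $Q$ is *sparse* if it has at most $10K/L(Q)$ nonzero entries. A labelling of $\partial Q$ is *admissible* if it is sparse on every face.

**Lemma 3.** *Every wall has $q^{O(\kappa)}$ sparse labellings. Hence every box has $q^{O(\kappa)}$ admissible labellings.*

*Proof.* Write $L(Q)=uK^{1/D}$. A wall has at most
$$\nu=2(3L(Q))^{D-1}=O(u^{D-1}\kappa)$$
sites. If $u\le1$, this already proves the bound.

If $u>1$, put $s=10K/L(Q)=10\kappa/u$ and $y=u^{-D}<1$. The number of sparse labellings is at most
$$q^s\sum_{j\le s}\binom\nu j\le q^s\,y^{-s}(1+y)^\nu\le q^{10\kappa}\exp\Big(10D\kappa\,\frac{\ln u}{u}+\nu u^{-D}\Big)=q^{O(\kappa)}.\qquad\square$$

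We now define the dynamic programming table. For a labelling $\sigma$ of $N[Q]$ and an admissible labelling $\beta$ of $\partial Q$, let
$$\mathrm{wt}_Q(\sigma)=\prod_{v\in Q}z^{[\sigma(v)\ne0]}f_v(\sigma|_{N[v]}),\qquad T[Q,\beta]=\sum_{\sigma\text{ extends }\beta}\mathrm{wt}_Q(\sigma).$$
The set $\partial Q_0$ is disjoint from $W$, and $N[W]\subseteq Q_0$. So $T[Q_0,0]$ is the desired value $Z_W$.

There are $K^{O(1)}$ boxes, so the table has $q^{O(\kappa)}$ entries. We compute them in order of increasing $|Q|$. Fix $Q$ and $\beta$, and write $L=L(Q)$.

**Case 1: $L<20D$.** The set $N[Q]$ has $O(1)$ sites, and we sum over its $q^{O(1)}$ labellings.

**Case 2: $L\ge20D$.** Assume that the longest side is in the first coordinate, with range $[a,b]$. Put $t=\lfloor L/2\rfloor-1$, so that $t\ge L/5$. Define
$$c_i=a+2i-1\quad(0\le i\le t),\qquad c_{t+1}=b,$$
and let $H_i=\{x\in N[Q]:x_1\in\{c_i,c_i+1\}\}$. The walls $H_0,\dots,H_{t+1}$ are pairwise disjoint, and $H_0$ and $H_{t+1}$ are faces of $Q$.

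Suppose that $\sigma$ extends $\beta$ and $\mathrm{wt}_Q(\sigma)\ne0$. Since $z^{K+1}=0$, the labelling $\sigma$ has at most $K$ nonzero entries in $Q$. By admissibility it has at most $2D\cdot10K/L\le K$ nonzero entries in $N[Q]\setminus Q$. So one of $H_1,\dots,H_t$ carries at most $2K/t\le10K/L$ nonzero entries, and $\sigma$ is sparse on it. Inclusion-exclusion now gives
$$T[Q,\beta]=\sum_{\emptyset\ne J\subseteq[t]}(-1)^{|J|+1}\sum_{\substack{\sigma\text{ extends }\beta\\ \sigma\text{ sparse on }H_i\text{ for all }i\in J}}\mathrm{wt}_Q(\sigma).\tag{2}$$

We express (2) through smaller table entries. For $0\le i\le t+1$, let $\Omega_i$ be the set of sparse labellings of $H_i$ that agree with $\beta$ on $H_i\cap\partial Q$. The sets $\Omega_0$ and $\Omega_{t+1}$ each have one element. For $i<j$, let
$$Q_{ij}=\{x\in Q:c_i<x_1\le c_j\}.$$
Two faces of $Q_{ij}$ are $H_i$ and $H_j$. Its other faces are the intersections of the corresponding faces of $Q$ with $N[Q_{ij}]$. Thus $\omega\in\Omega_i$, $\omega'\in\Omega_j$ and $\beta$ together determine a labelling $\beta_{\omega,\omega'}$ of $\partial Q_{ij}$. It is admissible, because $L(Q_{ij})\le L$.

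Define a matrix $M$, indexed by the pairs $(i,\omega)$ with $\omega\in\Omega_i$, by
$$M[(i,\omega),(j,\omega')]=\begin{cases}T[Q_{ij},\beta_{\omega,\omega'}]&\text{if }i<j\text{ and }(i,j)\ne(0,t+1),\\0&\text{otherwise.}\end{cases}$$
It refers only to proper sub-boxes of $Q$, so its entries are already known. Let $\mathsf s$ and $\mathsf e$ be the unique indices with $i=0$ and $i=t+1$.

**Claim.** $\displaystyle T[Q,\beta]=\sum_{\ell=1}^t(-1)^{\ell+1}M^{\ell+1}[\mathsf s,\mathsf e]$.

*Proof of Claim.* Fix $J=\{i_1<\dots<i_\ell\}$, and put $i_0=0$ and $i_{\ell+1}=t+1$. Fix labellings $\omega_r\in\Omega_{i_r}$ for $0\le r\le\ell+1$.

The boxes $Q^r=Q_{i_ri_{r+1}}$, $0\le r\le\ell$, partition $Q$. The sets $N[Q^r]$ cover $N[Q]$. Consecutive ones intersect exactly in the wall between them, and the others are disjoint. Moreover, $\partial Q\cap N[Q^r]\subseteq\partial Q^r$.

Restriction is therefore a bijection between

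- labellings $\sigma$ of $N[Q]$ that extend $\beta$ and all the $\omega_r$, and
- tuples $(\sigma_0,\dots,\sigma_\ell)$ in which $\sigma_r$ labels $N[Q^r]$ and extends $\beta_{\omega_r,\omega_{r+1}}$.

Under this bijection, $\mathrm{wt}_Q(\sigma)=\prod_r\mathrm{wt}_{Q^r}(\sigma_r)$. These labellings $\sigma$ thus have total weight
$$\prod_{r=0}^\ell M[(i_r,\omega_r),(i_{r+1},\omega_{r+1})].$$
Summing over all $\omega_r$ and all $J$ of size $\ell$ gives $M^{\ell+1}[\mathsf s,\mathsf e]$. The claim follows from (2). $\square$

By Lemma 3 and $t=O(K)$, the matrix $M$ has $q^{O(\kappa)}$ rows. So each table entry can be computed in $q^{O(\kappa)}$ time, which proves Theorem 4. $\square$

## 5 Proof of Theorem 1: Bounding the truncation error

We first show that a circuit gives rise to a pattern model.

**Lemma 4.** *Let $A_v$ be an arbitrary operator on block $v$, for each $v\in\Lambda$, and let*
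$$F(z)=\langle\psi|\bigotimes_{v\in\Lambda}(I+zA_v)|\psi\rangle .$$
*Then $F$ can be computed modulo $z^{K+1}$ in $2^{O(mK^{1-1/D})}\tilde O(n)$ time.*

*Proof.* Add idle qubits so that every block in $N[\Lambda]$ has exactly $m$ qubits. Put $\tilde A_v=U^\dagger A_vU$. Taking all operator products in lexicographic order of the sites, we have
$$F(z)=\sum_{S\subseteq\Lambda}z^{|S|}\,\langle0|\prod_{v\in S}\tilde A_v|0\rangle .$$
Expand $\tilde A_v=\sum_\pi c_v(\pi)\,\pi$ over the Pauli strings $\pi\in\{I,X,Y,Z\}^{\chi m}$ on the blocks of $N[v]$. This takes $2^{O(m)}$ time per block.

Let $\Sigma$ consist of these strings and one new symbol $0$, which is different from the identity string. Then $q=2^{O(m)}$. Put $c_v(0)=1$ for all $v$, and $c_v(\pi)=0$ for $v\notin\Lambda$.

We read a nonzero symbol $\sigma(v)$ as an operator on $N[v]$, and write $\sigma(v)_u$ for its tensor factor on block $u$. Define
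$$f_u(\sigma|_{N[u]})=c_u(\sigma(u))\cdot\langle0^m|\prod_{v\in N[u],\ \sigma(v)\ne0}\sigma(v)_u\,|0^m\rangle .$$
This equals $1$ on the all-zero argument, and its table has size $2^{O(m)}$. Both the Pauli strings and the input state factor over blocks. Hence a pattern with support $S$ satisfies
$$\prod_uf_u(\sigma|_{N[u]})=\prod_{v\in S}c_v(\sigma(v))\cdot\langle0|\prod_{v\in S}\sigma(v)|0\rangle .$$
Summing over all patterns gives $Z_\Lambda=F$, and Theorem 4 applies. $\square$

*Proof of Theorem 1.* For a block $v$, let $X_v=I-\bigotimes_{j\in v}O_j$, so that $0\preceq X_v\preceq I$. Measuring all the $X_v$ on $|\psi\rangle$ gives random variables $Y_v\in[0,1]$ that are independent within each colour. The desired value is $F(1)$, where
$$F(z)=\langle\psi|\bigotimes_v(I-zX_v)|\psi\rangle=\mathbb E\prod_v(1-zY_v).$$
We compute $\mu=\sum_v\mathbb EY_v$ from the light cones.

If $\mu>\chi k$, then some colour $C$ has $\sum_{v\in C\cap\Lambda}\mathbb EY_v>k$. In this case
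$$0\le F(1)\le\prod_{v\in C\cap\Lambda}(1-\mathbb EY_v)\le e^{-k},$$
and we output $0$.

Otherwise, write $F(z)=\sum_jF_jz^j$. Since $Y_v\ge0$, the coefficient $F_j$ has sign $(-1)^j$ or is zero. Lemma 1 gives
$$\sum_j2^j|F_j|=\mathbb E\prod_v(1+2Y_v)\le\exp(3^\chi k).$$
Put $K=(2\cdot3^\chi+1)k$. Then
$$\Big|F(1)-\sum_{j\le K}F_j\Big|\le2^{-K}\exp(3^\chi k)\le2^{-k}.$$
We output $\sum_{j\le K}F_j$, computed by Lemma 4. Since $K=O(k)$ and $m=pd^D$, the running time is as claimed. $\square$

*Proof of Corollary 1.* For (a), apply Theorem 1 with $k=1,2,\dots$ until the estimate is at least $(1+1/\delta)2^{-k}$. At that point $2^{-k}\le\delta a$, so the relative error is at most $\delta$. The process stops no later than the first $k$ with $a\ge(2+1/\delta)2^{-k}$, and this $k$ is $O(\log(1/(a\delta)))$.

For (b), we follow [1, 2]. Place an ancilla at the position of each qubit. Choose a two-qubit unitary $B_j$ with $(I\otimes\langle0|)B_j(I\otimes|0\rangle)=O_j$. The circuit $U^\dagger(\bigotimes_jB_j)U$ has depth $2d+1$ and ply $2p$, and its all-zero probability is the square of the desired value. Estimate this probability to error $4^{-k}$, replace a negative estimate by $0$, and take the square root. $\square$

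## 6 Proof of Theorem 2: Sampling

We approximate $P$ in $\ell_1$ norm by a signed function whose marginals are given by Lemma 4, and then sample using these marginals.

For each block $v$, compute a most likely outcome $y_v$ of that block. We say that $v$ *deviates* in a string $x$ if $x_v\ne y_v$. Let $Y_v$ be the indicator of this event under $P$, and compute $\mu=\sum_v\mathbb EY_v$.

Let $x^*$ be a string with $P(x^*)=2^{-h}$. For every colour $C$,
$$2^{-h}\le\prod_{v\in C\cap\Lambda}\Pr[x_v=x^*_v]\le\prod_{v\in C\cap\Lambda}(1-\mathbb EY_v)\le\exp\Big(-\sum_{v\in C\cap\Lambda}\mathbb EY_v\Big).$$
Hence $\mu\le\chi h$. We set
$$K=\big\lceil2\cdot5^\chi\mu/\chi+\log(1/\delta)\big\rceil=O(h+\log(1/\delta)).$$

For each outcome $a$ of block $v$, define the operator
$$G_{v,a}(z)=\begin{cases}z\,|a\rangle\langle a|&\text{if }a\ne y_v,\\ I-z\,(I-|y_v\rangle\langle y_v|)&\text{if }a=y_v.\end{cases}$$
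Let $g_x(z)=\langle\psi|\bigotimes_vG_{v,x_v}(z)|\psi\rangle$. Let $P_K(x)$ be the sum of the coefficients of $g_x$ of degree at most $K$. For a set $E$ of strings, put $P_K(E)=\sum_{x\in E}P_K(x)$.

**Lemma 5.** *The real function $P_K$ has total mass $1$, vanishes on strings with more than $K$ deviating blocks, and satisfies $\|P_K-P\|_1\le\delta$.*

*Proof.* We have $\sum_aG_{v,a}=I$, so $\sum_xg_x=1$. If $r$ blocks deviate in $x$, then $z^r$ divides $g_x$. This proves the first two statements.

For a polynomial $g=\sum_jg_jz^j$, let $\|g\|=\sum_j2^j|g_j|$. This norm is submultiplicative. The operators $G_{v,a}$ are diagonal, so
$$g_x=\mathbb E_{\xi\sim P}\prod_v\langle\xi_v|G_{v,x_v}|\xi_v\rangle .$$
If $\xi_v=y_v$, then $\langle\xi_v|G_{v,a}|\xi_v\rangle$ is $1$ for $a=y_v$ and $0$ otherwise. If $\xi_v\ne y_v$, it is $z$ for $a=\xi_v$, it is $1-z$ for $a=y_v$, and it is $0$ otherwise. The norms of these polynomials sum to $1$ in the first case and to $5$ in the second. By Lemma 1,
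$$\sum_x\|g_x\|\le\mathbb E\prod_v(1+4Y_v)\le\exp(5^\chi\mu/\chi).$$
Since $g_x(1)=P(x)$, we get $\|P_K-P\|_1\le2^{-K}\sum_x\|g_x\|\le\delta$. $\square$

A *product event* is a set $E=\prod_vE_v$, where $E_v$ is a set of outcomes of block $v$.

**Lemma 6.** *For a product event $E$, the value $P_K(E)$ can be computed in $2^{O(mK^{1-1/D})}\tilde O(n)$ time.*

*Proof.* Write $\sum_{a\in E_v}G_{v,a}=[y_v\in E_v]\,I+zA_v$, and let $S=\{v:y_v\notin E_v\}$. If $|S|>K$, then $P_K(E)=0$. Otherwise, $\sum_{x\in E}g_x(z)$ is the coefficient of $\tau^{|S|}$ in
$$\langle\psi|\bigotimes_{v\notin S}(I+zA_v)\otimes\bigotimes_{v\in S}(I+\tau zA_v)|\psi\rangle .$$
This expression has degree at most $|S|$ in $\tau$. We compute it modulo $z^{K+1}$ for $\tau=0,\dots,|S|$ by Lemma 4, and interpolate. $\square$

*Proof of Theorem 2.* Order the blocks as $v_1,\dots,v_r$. We walk down a tree of events. The root is the set of all strings, the children of a node partition it, and the leaves are single strings. From a node $E$ we move to a child $E'$ with probability proportional to $P_K(E')^+$, where $a^+=\max(a,0)$.

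The tree is defined as follows. Suppose that the outcomes of $v_1,\dots,v_i$ have been fixed, starting with $i=0$.

1. Determine by binary search the index $j\in\{i+1,\dots,r,\infty\}$ of the next deviating block, where $\infty$ means that there is none.
2. If $j=\infty$, the string is determined. Otherwise, branch on the fewer than $2^m$ deviating outcomes of $v_j$, and continue with $i=j$.

Consider the event that the fixed outcomes occur and the next deviation lies in $[j,j']$. It is the product event "fixed outcomes, and no deviation in $(i,j)$", minus its subevent "fixed outcomes, and no deviation in $(i,j']$". The second term is omitted if $j'=\infty$. So the value of $P_K$ on any node takes at most two calls to Lemma 6.

The walk only enters nodes with $P_K(E)>0$. By Lemma 5 it therefore finds at most $K$ deviations. It makes $O(K(\log n+2^m))$ calls in total, which gives the claimed running time.

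It remains to bound the error, for which we use the argument of [4]. The children of a visited node $E$ satisfy
$$\sum_{E'}P_K(E')^+\ge P_K(E)>0.$$
The root has mass $1$. By induction, each node $E$ is reached with probability at most $P_K(E)^+$. Hence the output distribution $P'$ satisfies $P'(x)\le P_K(x)^+$, and its total variation distance from $P$ is
$$\sum_x(P'(x)-P(x))^+\le\sum_x(P_K(x)^+-P(x))^+\le\|P_K-P\|_1\le\delta.\qquad\square$$

**Remark (finite precision).** Suppose that the entries of the gates and observables can be evaluated to $b$ bits in time polynomial in $b$. Then Theorems 1 and 2 also hold for bit operations. We first reduce the permitted error by a constant factor.

The single-block expectations are needed only to within $1/n$. This changes $\mu$ by $O(1)$, which is absorbed by increasing the threshold $\chi k$ and the order $K$ by constants.

Next, round the real and imaginary parts of the Pauli coefficients in Lemma 4 to multiples of $2^{-b}$. In the sampler, do this once for each projector $|a\rangle\langle a|$ with $a\ne y_v$, and obtain all other coefficients by linearity. The real parts of the computed values are then exact marginals of a single perturbed version of $P_K$. This version still has total mass $1$ and vanishes on strings with more than $K$ deviations.

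There are at most $(n2^m+1)^K$ remaining strings. Each coefficient of degree at most $K$ is a sum of at most $(nq)^K$ products of at most $K$ Pauli coefficients, each multiplied by a number of modulus at most $1$. So some $b$ polynomial in $K$, $m$ and $\log n$ makes the total perturbation at most $2^{-K}$.

Finally, after substituting $2^bz$ for $z$, all tables consist of Gaussian integers. Theorem 4 uses only ring operations. It can therefore be run modulo a power of $2$ with $\mathrm{poly}(K,m,\log n)$ bits that is large enough to recover its output. The same number of random bits suffices for each step of the walk. These overheads are absorbed by the stated bounds.

## 7 Proof of Theorem 3: Lower bound

We trade time for an extra spatial dimension. Let $V=V_L\cdots V_1$ be a circuit with layers $V_i$ on $[L]^{D-1}$, let $w=L^{D-1}$, and let $x\in\{0,1\}^w$. We construct a circuit $U$ on $[L]^{D-1}\times[2L-1]$, viewed as a stack of $2L-1$ planes.

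Let $B$ be a two-qubit gate with $B|00\rangle=|\phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$. The circuit $U$ has three layers:

1. For $i\in[L-1]$, apply $B$ to each pair of corresponding qubits in planes $2i$ and $2i+1$.
2. For $i\in[L]$, apply $V_i$ to plane $2i-1$.
3. For $i\in[L-1]$, apply $B^\dagger$ to each pair of corresponding qubits in planes $2i-1$ and $2i$.

Let $x'$ be the string that is $x$ on the last plane and $0$ elsewhere. For three qubits $a,b,c$, the map $\langle\phi|_{ab}\,|\phi\rangle_{bc}$ is $\frac12$ times the identity from $a$ to $c$. So projecting planes $2i-1$ and $2i$ onto zero transfers the output of $V_i$ to the input of $V_{i+1}$, with a factor $2^{-w}$. Hence
$$|\langle x'|U|0\rangle|^2=4^{-w(L-1)}\,|\langle x|V|0^w\rangle|^2 .$$

Estimating the left side with $k=3wL$ gives $|\langle x|V|0^w\rangle|^2$ to additive error at most $2^{-wL}$. We have $k=3L^D$, so $k^{1-1/D}=O(w)$, and $U$ has $O(w^2)$ qubits. The assumed algorithm thus runs in $2^{o(w)}$ time. $\square$

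## 8 Conclusion

For shallow geometrically local circuits, the number of qubits in the tensor network bound $2^{O(n^{1-1/D})}$ can be replaced by the number of bits of precision when estimating. When sampling, it can be replaced by the min-entropy plus $\log(1/\delta)$. In particular, estimating an output probability by running such a circuit offers no polynomial advantage over classical computation.

The exponent $1-1/D$ is optimal only in the conditional sense of Theorem 3. The hidden constants are doubly exponential in $D$, and we have not tried to make the algorithms practical.

For general product observables, Corollary 1 gives the absolute value of the mean but not its phase. For $D=2$ the phase can be found with $O(1/\varepsilon^2)$ samples [2]. We do not know whether it can be found within the time bound of Theorem 1.

Finally, the dependence on the depth may be improvable. On a grid our exponent is $d^Dk^{1-1/D}$, while the cost of a single light cone and the cost of exact contraction only suggest $d^D+d\,k^{1-1/D}$. Is this smaller exponent achievable?
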